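# Ferromagnetism beyond the flat-band filling: SU(n) Hubbard model on complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of the SU($n$) Hubbard model on the complete graph with $L$ sites, at finite repulsion $U$. For $N_e=kL+n-k$ electrons, $1\le k\le n-1$, we prove that they form a single ferromagnetic multiplet with $k$ completely filled flavours. This holds for all $U>0$ once $L$ exceeds a constant depending only on $n$. We also treat every non-integer density $\rho<n-1$ at large $L$. There, exactly $\lfloor\rho\rfloor$ flavours are completely filled and the others are asymptotically equally populated. For $n\ge3$, the model is therefore ferromagnetic at all non-integer densities between $1$ and $n-1$, for every $U>0$.

---

The Hubbard model with $n$ fermion flavours has attracted much attention since its realization with alkaline-earth-like atoms [1]. Rigorous results on its ferromagnetism are mainly of two kinds. Nagaoka's theorem concerns one hole at $U=\infty$ [2]. The theorems of Mielke and Tasaki concern a flat lowest band [3], and have been extended to SU($n$) [4,5]. In these SU($n$) theorems the particle number equals the degeneracy of the flat band. At other fillings, dynamical mean-field calculations on the hypercubic lattice find several flavour-polarized phases at very strong coupling [6].

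The complete graph allows one to test whether such ferromagnetism exists at finite $U$. For $n=2$, van Dongen and Vollhardt obtained the free energy per site [7]. Salerno conjectured, from small systems, that the ground state at $N_e=L+1$ is a unique ferromagnetic multiplet [8], and Wang constructed this state for every $L$ and $U$ [9]. Uniqueness follows from the flat-band theorems [10,11]. The general theorem of Tamura and Katsura [5] extends this result to SU($n$) at the single filling $N_e=(n-1)L+1$.

All these finite-$U$ ferromagnets minimize the kinetic and interaction energies simultaneously. In this work we prove ferromagnetism where no state does so. We show that the flat-band filling is the last of a sequence of $n-1$ fillings with a unique ferromagnetic multiplet. We then determine the polarization on the intervals of density between them.

The Hamiltonian is

$$H=-t\sum_{a=1}^n\sum_{1\le i\ne j\le L}c^\dagger_{ia}c_{ja}+U\sum_{i=1}^L\sum_{a<b}n_{ia}n_{ib},\qquad t,U>0,\quad n,L\ge2 .\tag{1}$$

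The opposite sign of $t$ is obtained by a particle-hole transformation. A U($n$) multiplet is labelled by its Young diagram $\Lambda_1\ge\dots\ge\Lambda_n$, whose rows are the flavour populations of the highest-weight vector. For $n=2$ the total spin is $(\Lambda_1-\Lambda_2)/2$. Given an integer $k$, we write

$$r=n-k,\qquad q=r-1,\qquad p=N_e/L-k,\qquad E_1=-ntL+tN_e+Uk\left[N_e-\tfrac12(k+1)L\right].$$

**Theorem 1.** *Let $1\le k\le n-1$ and $N_e=kL+n-k$. There is a constant $L_n$, depending only on $n$, with the following property. Suppose that either $L\ge L_n$, with $t,U>0$ arbitrary, or $tL\ge C_nU$, where $C_n=5(n+1)^5$. Then the ground states form exactly one multiplet. Its diagram has $k$ rows of length $L$ and $n-k$ rows of length $1$. It is generated by*

$$|G\rangle=\sum_{x_1,\dots,x_r}\Phi(x_1,\dots,x_r)\,c^\dagger_{x_1,k+1}\cdots c^\dagger_{x_r,n}\prod_{a\le k}\prod_{i}c^\dagger_{ia}|0\rangle ,$$

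*where $\Phi>0$ is the ground state of $r$ bosons on the same graph with the same $t$ and $U$.*

**Theorem 2.** *Fix $t,U,\delta>0$ and $0\le k\le n-2$, and let $\delta\le p\le1-\delta$. For all sufficiently large $L$, every ground-state multiplet satisfies*

$$\Lambda_1=\dots=\Lambda_k=L,\qquad \Lambda_a=\frac{N_e-kL}{n-k}+O(L^{3/4})\quad(a>k).$$

*The ground-state energy is*

$$E_0=E_1+Uqp-\frac1L\left[\frac{Uqr}{2}+\frac{U^2}{t}\,qp\left(1-\frac{qp}{r}\right)\right]+O(L^{-3/2}).\tag{2}$$

The case $k=n-1$ of Theorem 1 is the known flat-band ferromagnet, which for $n=2$ is the state of Ref. [9]. The new content of Theorem 1 is $k\le n-2$. In Theorem 2 the equalities $\Lambda_1=\dots=\Lambda_k=L$ are exact at finite $L$.

Both proofs use the holes $f_{ia}=c^\dagger_{ia}$, which we call *particles* from now on. There are $N=nL-N_e=(r-p)L$ of them, with diagram $\lambda_a=L-\Lambda_{n+1-a}$. Put $\nu_{ia}=f^\dagger_{ia}f_{ia}$, $\nu_i=\sum_a\nu_{ia}$ and $F_{ab}=\sum_if^\dagger_{ia}f_{ib}$. A highest-weight vector is annihilated by $F_{ab}$ for $a<b$ and contains $\lambda_a$ particles of flavour $a$. Define

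$$Q_a=\sum_if_{ia},\quad z_a=\frac{Q_a}{\sqrt L},\quad K=\sum_az_a^\dagger z_a,\quad v(x)=\tfrac12(x-q)(x-r),\quad W=\sum_iv(\nu_i).$$

With $g=tL$, we have

$$H=E_1+\mathcal H,\qquad \mathcal H=gK+UW=t\sum_aQ_a^\dagger Q_a+UW .\tag{3}$$

The function $v$ vanishes at $q$ and $r$, and is at least $1$ at all other integers.

Let $P$ project onto $K=0$, and put $P^\perp=1-P$, $\ell=L-1$ and $\kappa=\ell/L$. Write $f_{ia}=\sqrt\kappa\,d_{ia}+L^{-1/2}z_a$. Then

$$\{d_{ia},d^\dagger_{jb}\}=\delta_{ab}G_{ij},\qquad G_{ii}=1,\qquad G_{ij}=-1/\ell\ \ (i\ne j),\qquad\sum_id_{ia}=0 .$$

The operator $d^\dagger_{ia}$ fills a unit orbital $u_i$ orthogonal to the constant vector. On the $\ell$-dimensional space of such orbitals, $\sum_i|u_i\rangle\langle u_i|=\kappa^{-1}$. Set

$$e_{ij}=\sum_ad^\dagger_{ia}d_{ja},\qquad m_i=e_{ii},\qquad A_{ij}=e_{ij}-e_{ji},\qquad h_i=v(m_i),\qquad h=\sum_ih_i\ge0 .$$

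Each $m_i$ has spectrum in $\{0,\dots,n\}$, and $[m_i,m_j]=-A_{ij}/\ell$. On the range of $P$ we have $\sum_im_i=N/\kappa$.

We use skew Howe duality in the following form [12]. The Fock space of $s$ orthonormal orbitals and $n$ flavours is a multiplicity-free sum of irreducible representations of $\mathrm U(s)\times\mathrm U(n)$, and the two diagrams in each summand are transposes of each other.

Substituting for $f_{ia}$ in the normal-ordered interaction gives

$$PWP=(\kappa^2h+\omega)P,\qquad \omega=qp-\frac{qr}{2L}\le n^2,\tag{4}$$

$$P^\perp WP=\Big(\kappa^{3/2}L^{-1/2}\sum_az_a^\dagger X_a+\frac\kappa L\sum_{a<b}z_a^\dagger z_b^\dagger\Delta_{ab}\Big)P,$$

where $X_a=\sum_im_id_{ia}$ and $\Delta_{ab}=\sum_id_{ib}d_{ia}$. The positivity of a projected interaction such as $h$ is familiar from flat-band insulators at integer filling [13]. Here the projection is not assumed. Its effect is controlled by the operator

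$$Y=PWK^{-1}P^\perp WP=\Big(\frac{\kappa^3}{L}\sum_aX_a^\dagger X_a+\frac{\kappa^2}{2L^2}\sum_{a<b}\Delta_{ab}^\dagger\Delta_{ab}\Big)P.\tag{5}$$

Indeed, let $\psi_0=P\psi$ and $\psi_1=P^\perp\psi$. Completing a square gives

$$2U\,\mathrm{Re}\langle\psi_1,W\psi_0\rangle\ge-\gamma\langle\psi_1,K\psi_1\rangle-\frac{U^2}\gamma\langle\psi_0,Y\psi_0\rangle .$$

Since $W\ge0$ and $K\ge P^\perp$, it follows for $0<\gamma\le g-n^2U$ that

$$\mathcal H-U\omega\ \ge\ \Big(U\kappa^2h-\frac{U^2}{\gamma}Y\Big)P+(g-\gamma-n^2U)P^\perp .\tag{6}$$

**Proof of Theorem 1.** Here $N=r\ell$ and $\omega=qr/2L$. Call the flavours $a\le r$ *major* and the others *minor*. For a diagram $\lambda$, put $M=\sum_{b>r}\lambda_b$.

First consider states without minor particles. They consist of $k$ full electron flavours and $r$ further electrons. On the spatial wavefunction of these electrons, $\mathcal H$ has the quadratic form

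$$\frac t2\sum_{s=1}^r\sum_{x,y}|\Phi(x)-\Phi(x^{s\to y})|^2+U\sum_x\sum_{s<s'}\delta_{x_s,x_{s'}}|\Phi(x)|^2,\tag{7}$$

where $x^{s\to y}$ is $x$ with $x_s$ replaced by $y$. By the Perron–Frobenius theorem the minimizer is unique and positive. It is therefore symmetric, and must be combined with the unique antisymmetric state of $r$ flavours. This gives $|G\rangle$.

Denote its energy by $E_f(L)$. As trial functions take a constant and, for $L\ge r$, the indicator that all $x_s$ are distinct. They give

$$E_f(L)\le U\omega,\qquad E_f(L)\le tqr .\tag{8}$$

It remains to show that every multiplet with $M\ge1$ has energy greater than $E_f(L)$.

*The case $g\ge C_nU$.* Work on the range of $P$ and put $x_i=m_i-r$. Then $\sum_ix_i=0$ and $h=\frac12\sum_ix_i^2$. Since $\sum_id_{ia}=0$, we have $X_a=\sum_id_{ia}x_i=\sum_ix_id_{ia}$, so

$$\sum_a\{X_a,X_a^\dagger\}=n\sum_{ij}G_{ij}x_ix_j+\sum_{ij}(x_je_{ji}x_i-x_ie_{ji}x_j).$$

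Move $e_{ji}$ to the left in the last sum, using

$$[x_i,e_{ji}]=G_{ij}m_i-e_{ji},\qquad [x_j,e_{ji}]=e_{ji}-G_{ij}m_j,\qquad [x_j,x_i]=A_{ij}/\ell .$$

Both $e_{ji}$ and $G_{ij}$ sum to zero over either index, and $\sum_{ij}G_{ij}x_ix_j=2h/\kappa$. We obtain the identity

$$\sum_a\{X_a,X_a^\dagger\}=\frac{2(n-2)}{\kappa}\,h+\frac1{2\ell}\sum_{ij}A_{ij}^\dagger A_{ij}.\tag{9}$$

By the Cauchy–Schwarz inequality, the left side is at most $L\sum_ix_i[m_i+(n-m_i)]x_i=2nLh$. Hence

$$\sum_aX_a^\dagger X_a\le2nLh,\qquad\sum_{ij}A_{ij}^\dagger A_{ij}\le4nL^2h.\tag{10}$$

Let $\tilde e_{ij}=e_{ij}-rG_{ij}$ and $\mathcal C=\sum_{ij}\tilde e_{ij}^\dagger\tilde e_{ij}$. The commutators above give $2\tilde e_{ij}=A_{ij}+[x_i,A_{ij}]+2G_{ij}x_i$. Since $\|x_i\|\le n$ and $\|A_{ij}\|\le2n$,

$$2\|\tilde e_{ij}\psi\|\le(n+1)\big(\|A_{ij}\psi\|+2\|x_i\psi\|\big).$$

Squaring, summing and using (10), we find

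$$\mathcal C\le2(n+1)^3L^2h.\tag{11}$$

On the other hand, $\kappa^2\mathcal C$ is the quadratic Casimir operator of U($\ell$) for the shifted weight $\tilde\mu_s=(\lambda^T)_s-r$. The $\tilde\mu_s$ sum to zero, and their positive parts sum to $M$. Therefore

$$\kappa^2\mathcal C=\sum_s\tilde\mu_s^2+\frac12\sum_{s,s'}|\tilde\mu_s-\tilde\mu_{s'}|\ge\frac\ell2\sum_s|\tilde\mu_s|=\ell M.\tag{12}$$

Thus $\mathcal C\ge ML^2/\ell$ and $h\ge M/[2(n+1)^3L]$.

Next, $\sum_{ij}G_{ij}\tilde e_{ji}=0$ and $\sum_{ij}G_{ij}^2=L^2/\ell$, so

$$2\sum_{a<b}\Delta_{ab}^\dagger\Delta_{ab}=\sum_{ij}(e_{ji}-G_{ij})e_{ji}=\sum_{ij}\tilde e_{ji}^{\,2}+\frac{qrL^2}{\ell}\le\mathcal C+\frac{qrL^2}{\ell}.$$

The last step is the Cauchy–Schwarz inequality. For $M\ge1$ the right side is at most $r^2\mathcal C$. Equations (5), (10) and (11) then give $Y\le\frac12(n+1)^5h$.

Take $\gamma=4(n+1)^5U$ in (6). Since $\kappa^2\ge1/4$, the coefficient of $P$ is at least $Uh/8$. The coefficient of $P^\perp$ is at least $U$. Hence, on every multiplet with $M\ge1$,

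$$\mathcal H\ge U\omega+\frac{UM}{16(n+1)^3L}.\tag{13}$$

Together with (8), this settles the first case.

*The case $g<C_nU$, with $L$ large.* All constants in this part depend only on $n$. Suppose that $\psi$ is a normalized highest-weight eigenvector with $M\ge1$ and energy $E\le E_f(L)$. By (8) and $t/U<C_n/L$,

$$\langle K\rangle=O(1/L),\qquad\langle W\rangle=O(1/L).$$

Inequality (13) with $g=C_n$ and $U=1$ gives $\langle C_nK+W\rangle\ge M/[16(n+1)^3L]$. Thus $M=O(1)$.

We need the comparison

$$E_f(L-s)\ge\big(1-O(1/L)\big)E_f(L),\qquad0\le s\le M.\tag{14}$$

By uniqueness, the minimizer of (7) on $L-s$ sites depends only on which of its arguments coincide. Use the same function on $L$ sites. The norm and the form (7) are sums of nonnegative terms indexed by coincidence patterns of at most $r+1$ points. The multiplicity of each pattern changes by a factor $1+O(1/L)$, which proves (14).

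For each configuration of minor particles, let $S$ be the set of sites that they occupy. Call an empty major state at a site a *vacancy*. There are $r+M$ vacancies in all. Let $\psi_j$ be the component of $\psi$ with $j$ vacancies on $S$.

If $j<M$, some site has $\nu_i>r$. These components therefore have total norm $O(L^{-1/2})$. If $j>M$, some major flavour $a$ has no vacancy outside $S$. The projection $\Gamma_a$ onto this event obeys $\|z_a^\dagger\Gamma_a\|\le\sqrt{M/L}$. Using $z_a^\dagger z_a+z_az_a^\dagger=1$, we get $\|\Gamma_a\psi\|\le\|z_a\psi\|+\sqrt{M/L}$. It follows that $\|\psi_M\|^2=1-O(1/L)$.

For major $a$, split $Q_a=Q_a'+Q_a^S$ into the sums outside and inside $S$. The component of $Q_a\psi$ with $M$ vacancies on $S$ is $Q_a'\psi_M+Q_a^S\psi_{M-1}$. Since $\|Q_a^S\|\le\sqrt M$ and $\|Q_a\psi\|=O(1)$,

$$\|Q_a\psi\|^2\ge\|Q'_a\psi_M\|^2-O(L^{-1/2}).$$

In $\psi_M$, the sites outside $S$ carry only major particles and have exactly $r$ vacancies. The major kinetic energy and the interaction outside $S$ therefore contribute at least

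$$\min_{s\le M}E_f(L-s)\,\|\psi_M\|^2-O(tL^{-1/2}).$$

By (8) and (14), this is at least $E_f(L)-O(tL^{-1/2})$. All remaining terms of $\mathcal H$ are nonnegative, so together they contribute $O(tL^{-1/2})$.

Let $\Pi$ project onto configurations with all $\nu_i\le r$, and let $b=r+1$. Any site with $\nu_i>r$ lies in $S$, so we have shown

$$t\|Q_b\psi\|^2+U\|(1-\Pi)\psi\|^2=O(tL^{-1/2}).$$

Since $\|Q_b\|=\sqrt L$ and $t/U<C_n/L$, this gives

$$\|Q_b\Pi\psi\|=O(L^{-1/4}).\tag{15}$$

We now show that (15) is impossible. Put $Z=z_1\cdots z_r$, and let $\chi$ be the projection of $Z^\dagger\psi$ onto configurations with all $\nu_i=r$.

Replacing $\psi$ by $\Pi\psi$, and omitting the sites of $S$ from each $z_a^\dagger$, changes $Z^\dagger\psi$ by $O(L^{-1/2})$. The resulting vector has all $\nu_i\le r$ and $rL$ particles, so it has all $\nu_i=r$. Thus $\chi=Z^\dagger\psi+O(L^{-1/2})$. The projection $ZZ^\dagger$ is at least $1-K$, so

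$$\psi=Z\chi+O(L^{-1/2}),\qquad\|\chi\|=1-O(L^{-1/2}).$$

On vectors with the flavour populations of $\psi$, we have $\|Q_b\Pi\|^2\le(r+1)\lambda_b$. Indeed, each final configuration has at most $r+1$ sites from which the particle could have been removed. Since $\Pi Z\chi=Z\chi$,

$$Q_b\Pi\psi=\pm ZQ_b\chi+O(L^{-1/2}).$$

Now $\|Q_b\chi\|^2=\lambda_b\|\chi\|^2$. For major $a$ we also have $F_{ab}\chi=0$, because $F_{ab}$ commutes with $Z^\dagger$ and with all $\nu_i$. Hence

$$z_a^\dagger Q_b\chi=L^{-1/2}\sum_{i\ne j}f^\dagger_{ja}f_{ib}\chi .$$

The terms have different occupation patterns, so they are orthogonal, and the squared norm is at most $M^2/L$. Therefore

$$\|ZQ_b\chi\|^2\ge\|Q_b\chi\|^2-\sum_{a\le r}\|z_a^\dagger Q_b\chi\|^2\ge\lambda_b-O(L^{-1/2}).$$

Since $\lambda_b\ge1$, this contradicts (15) for $L\ge L_n$. ∎

We turn to the other fillings. Assume from now on the hypotheses of Theorem 2, so that $q\ge1$. The constants $c,C>0$ and those in $O(\cdot)$ may depend on $n,\delta,t,U$, but not on $L$ or $N_e$. We set $\lambda_{n+1}=0$. The argument has two parts: the operator $h$ leaves two candidate families of diagrams, and $Y$ selects between them.

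Call an operator *regular* if it is a polynomial, of bounded degree and with boundedly many bounded coefficients, in the following generators:

- the operators $f_{ja}$ and $f^\dagger_{ja}$ at one site $j$;
- the sums $L^{-1/2}\sum_io_i$, where $o_i$ is a fixed odd polynomial in the fermion operators of site $i$.

Such a sum $O$ has bounded norm, since $\{O,O^\dagger\}=L^{-1}\sum_i\{o_i,o_i^\dagger\}$. Regular operators therefore have bounded norm. Commutation with $W$ preserves regularity, and $P$ and $K^{-1}P^\perp$ are regular. In particular, $P^\perp WP=P^\perp[W,P]P$ and $Y$ are bounded uniformly in $L$.

**Lemma 1.** *If $\varphi=P\varphi$ is a unit vector with diagram $\lambda$, then*

$$\lambda_{r+1}(\ell-\lambda_q)^2\le CL^3\left(L^{1/4}\langle h\rangle_\varphi+L^{-2}\right).\tag{16}$$

*Proof.* We may assume that $r<n$, and that $\varphi$ is a highest-weight eigenvector of $h$ with eigenvalue $\varepsilon\le1$. Put $\eta=L^{1/4}\varepsilon+L^{-2}$.

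(i) We first show that applying $h_j$ cannot raise $h$ by much, in the spirit of Ref. [14]. The operator $h_jP$ is regular, because $m_jP=\kappa^{-1}P\nu_jP$. If $O=POP$, then $[h,O]=\kappa^{-2}P[W,O]P$. Thus each fixed iterated commutator of $h$ with $h_jP$ is bounded.

The $s$-fold commutator maps $\varphi$ to $(h-\varepsilon)^sh_j\varphi$, so $\|h^7h_j\varphi\|\le C$. Using $h_i^2\le Ch_i$ and $h\le L^{1/4}+L^{-13/4}h^{14}$, we obtain

$$\sum_{ij}\|h_ih_j\varphi\|^2\le C\sum_j\langle h_j\varphi,h\,h_j\varphi\rangle\le C\eta .$$

Put $y_i=m_i-r+\frac12$, so that $h_i=\frac12(y_i^2-\frac14)$. Then

$$\Omega_{ij}:=\{y_i,\{y_j,A_{ij}\}\}=-4\ell\,[h_i,h_j],$$

and consequently

$$\frac1L\sum_i\|h_i\varphi\|^2+\frac1{L^2}\sum_{i\ne j}\|\Omega_{ij}\varphi\|^2\le C\eta.\tag{17}$$

(ii) For a list $\tau$ of $r+1$ sites, with repetitions allowed, define

$$T_\tau=\sum_\pi\operatorname{sgn}(\pi)\,d_{\tau_{r+1},\pi(r+1)}\cdots d_{\tau_1,\pi(1)},$$

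where $\pi$ runs over the permutations of $1,\dots,r+1$. For a list $\sigma$ of $n-q+1$ sites and a set $B$ of $n-q+1$ flavours, define $T'_{\sigma B}$ in the same way from creation operators with the flavours in $B$. The operator $R_\sigma=\sum_BT'^{\,\dagger}_{\sigma B}T'_{\sigma B}$ is U($n$) invariant. For two further sites $x,x'$, put

$$\Theta=T_\tau R_\sigma\,(r-m_x)(m_{x'}-q).$$

Let $S$ be the set of sites involved, so that $s=|S|\le n+5$. We claim that

$$\|\Theta\varphi\|^2\le C\Big(\sum_{i\in S}\|h_i\varphi\|^2+\sum_{i\ne j\in S}\|\Omega_{ij}\varphi\|^2+L^{-2}\Big).\tag{18}$$

Orthonormalizing the orbitals $u_i$, $i\in S$, changes every operator in (18) by $O(1/L)$ in norm. It therefore suffices to treat orthonormal orbitals. The problem is then finite-dimensional and independent of $L$. So it is enough to show that $\Theta$ vanishes on the common kernel of the $h_i$ and $\Omega_{ij}$.

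For orthonormal orbitals,

$$\Omega_{ij}=e_{ij}(2y_i+1)(2y_j-1)-e_{ji}(2y_j+1)(2y_i-1).$$

Decompose a vector of the common kernel by occupation patterns. Each component $\xi$ has $m_i=r$ on some set $I$ and $m_j=q$ on $J=S\setminus I$. Under $\Omega_{ij}$, the nonzero images of different patterns have different occupations. Hence $e_{ij}\xi=0$ for $i\in I$ and $j\in J$. The last two factors of $\Theta$ act on $\xi$ as a scalar, which vanishes unless both $I$ and $J$ are nonempty.

Assume that both are nonempty, and order $I$ before $J$. Take a nonzero isotypic component of $\xi$ for U($s$). Raising operators within $I$ and within $J$ preserve the conditions $e_{ij}\xi=0$, and lead to a highest-weight vector. Its weight $\mu_1\ge\dots\ge\mu_s$ therefore has average $r$ on $I$ and average $q$ on $J$.

If $\mu_s<q$, some entry on $J$ is at least $r$. All entries on $I$ are then at least $r$, and so equal $r$. Thus either $\mu_s\ge q$ or $\mu_1\le r$.

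The operators $T_\tau$ and $T'_{\sigma B}$ are symmetric and multilinear in their orbitals. By polarization, they are linear combinations of operators that remove $r+1$ particles from one orbital, or add $n-q+1$ particles to one orbital, respectively. The occupation of any orbital lies between $\mu_s$ and $\mu_1$.

- If $\mu_s\ge q$, then $R_\sigma$ vanishes on the component.
- If $\mu_1\le r$, then $R_\sigma$ preserves the isotypic component by Howe duality, and $T_\tau$ vanishes on it.

This proves (18).

(iii) Summing over the lists with $\sum_i|u_i\rangle\langle u_i|=\kappa^{-1}$ gives

$$\sum_\tau T_\tau^\dagger T_\tau=\frac{(r+1)!}{\kappa^{r+1}}\,D,\qquad D=\sum_\pi\operatorname{sgn}(\pi):\!F_{\pi(1)1}\cdots F_{\pi(r+1),r+1}\!:$$

where colons denote normal ordering. The operator $D$ is the Capelli determinant [15], and

$$\langle D\rangle_\varphi=\prod_{a=1}^{r+1}(\lambda_a+r+1-a).$$

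To check this, pull the first factor out of the normal product. By the highest-weight condition it contributes $\lambda_1$ times the determinant on the remaining flavours. Each of the $r$ contractions contributes that determinant once more. The formula follows by induction.

The sum $\sum_\sigma R_\sigma$ commutes with $\mathrm U(\ell)\times\mathrm U(n)$, so it is a scalar on the component $\lambda$. Keep only $B=\{q,\dots,n\}$, and repeat the calculation with $d$ and $d^\dagger$ exchanged and the order of flavours reversed. This shows that the scalar is at least $\prod_{a\ge q}(\ell-\lambda_a)$.

The density condition gives $\lambda_r\ge(N-q\ell)/n\ge cL$ and $\ell-\lambda_r\ge(r\ell-N)/r\ge cL$. The averages of $r-m_x$ and $m_{x'}-q$ over sites are the scalars $r-N/\ell\ge c$ and $N/\ell-q\ge c$. By convexity of the squared norm in the average over $\sigma,x,x'$, we conclude that

$$\operatorname*{average}_{\tau,\sigma,x,x'}\|\Theta\varphi\|^2\ge c\,\frac{\lambda_{r+1}}L\Big(\frac{\ell-\lambda_q}{L}\Big)^2 .$$

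By (17) and (18), the left side is at most $C\eta$. ∎

For a unit vector $\varphi$, let Prob refer to a measurement of the occupations at a uniformly chosen site $i$. Define

$$w_a=\operatorname{Prob}(\nu_i-\nu_{ia}=q-1).$$

**Lemma 2.** *If $\varphi=P\varphi$ is a unit vector with $\langle h\rangle_\varphi=O(1/L)$, then*

$$w_a=\operatorname{Prob}(\nu_i=q,\ \nu_{ia}=1)+O(1/L),\qquad\operatorname{Prob}(\nu_i=q)=p+O(1/L),\tag{19}$$

$$\langle Y\rangle_\varphi\le qp-\sum_aw_a^2+O(L^{-1/2}).\tag{20}$$

*Proof.* By (4), $\langle W\rangle=O(1)$, so $\operatorname{Prob}(\nu_i\notin\{q,r\})=O(1/L)$. The mean of $\nu_i$ is $r-p$. This proves (19), and also $\sum_aw_a=qp+O(1/L)$.

Since $\sum_id_{ia}=0$, we may write $X_a=\sum_id_{ia}(m_i-r+w_a)$. The functions $m-r$ and $-\mathbf 1_{m=q}$ agree at $m=q,r$. Replacing the first by the second changes $X_a\varphi$ by at most

$$C\sum_i\|h_i\varphi\|\le C\sqrt{L\langle h\rangle}=O(1).$$

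Put $b_{ia}=f_{ia}(w_a-\mathbf 1_{\nu_i=q})$. By normal ordering, $Pb_{ia}P$ equals the same polynomial in the $d_{ia}$, up to $O(1/L)$. Hence $X_a\varphi=P\sum_ib_{ia}\varphi+O(1)$. Odd operators at different sites anticommute, so

$$\Big\|\sum_ib_{ia}\varphi\Big\|^2\le\sum_i\langle\{b_{ia},b_{ia}^\dagger\}\rangle=\sum_i\big\langle(w_a-\mathbf 1_{\nu_i-\nu_{ia}=q-1})^2\big\rangle=Lw_a(1-w_a).$$

Finally, $\kappa\Delta_{ab}\varphi=\sum_if_{ib}f_{ia}\varphi$. Each off-diagonal term in the squared norm of this vector changes some $\nu_i$ by two. Either the initial or the final value of $\nu_i$ then lies outside $\{q,r\}$. Therefore

$$\kappa^2\|\Delta_{ab}\varphi\|^2\le L+2L\sum_i\langle v(\nu_i)\rangle^{1/2}=O(L^{3/2}).$$

Inserting these bounds in (5) gives (20). ∎

**Proof of Theorem 2.** Put $w_*=qp/r$ and $Y_*=rw_*(1-w_*)\ge c$. Let $E$ be the lowest eigenvalue of $\mathcal H$.

*Upper bound.* Choose disjoint sets of sites $B_1,\dots,B_r$, of total size $pL$, whose sizes differ by at most one. Let $O_a$ be the space of orbitals that are supported in $B_a$ and sum to zero. In the Slater determinant $\varphi_0$, flavour $a\le r$ fills all orbitals orthogonal to $O_a$ and to the constant vector, and the other flavours are empty. This state has $N$ particles. The orbital $u_i$ is filled by flavour $a\le r$ whenever $i\notin B_a$. Thus $m_i\in\{q,r\}$ for all $i$, and $h\varphi_0=0$.

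For $a\le r$, project $X_a\varphi_0$ onto the unchanged states of the other flavours. The result is $-\sum_i\alpha_id_{ia}\varphi_0$. Here $\alpha_i=\kappa^{-1}(1-1/|B_b|)$ for $i\in B_b$ with $b\ne a$, and $\alpha_i=0$ otherwise. The orbital $\sum_i\alpha_iu_i$ is constant on $B_a$, so it is filled by flavour $a$. Its squared norm is

$$\kappa^{-1}\Big[\sum_i\alpha_i^2-\frac1L\Big(\sum_i\alpha_i\Big)^2\Big]=Lw_*(1-w_*)+O(1).$$

By (5), $\langle Y\rangle_{\varphi_0}\ge Y_*-O(1/L)$.

Let $O=K^{-1}P^\perp[W,P]$, and take the trial vector $\varphi_0-(U/g)O\varphi_0$. The operators $O$ and $[W,O]$ are regular, and $W\varphi_0=\omega\varphi_0+P^\perp W\varphi_0$ is bounded. Hence $O\varphi_0$ and $WO\varphi_0$ are bounded. Expanding the Rayleigh quotient gives

$$E-U\omega\le-\frac{U^2}g\langle Y\rangle_{\varphi_0}+O(L^{-2})\le-\frac{U^2}{g}Y_*+O(L^{-2}).\tag{21}$$

*Lower bound and polarization.* Let $\psi$ be a normalized highest-weight ground state with diagram $\lambda$. Apply (6) with $\gamma=g-n^2U$. Since $E-U\omega<0$, we have $P\psi\ne0$, and $\varphi=P\psi/\|P\psi\|$ satisfies

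$$E-U\omega\ge U\kappa^2\langle h\rangle_\varphi-\frac{U^2}g\langle Y\rangle_\varphi-O(L^{-2}).\tag{22}$$

Comparison with (21) gives

$$0\le\kappa^2\langle h\rangle_\varphi\le\frac Ug\big(\langle Y\rangle_\varphi-Y_*+O(1/L)\big).\tag{23}$$

Since $Y$ is bounded, $\langle h\rangle_\varphi=O(1/L)$, and Lemma 2 applies.

Suppose that $\ell-\lambda_q\le\delta L/4n$. By (19), $w_a\ge p-\delta/4n-O(1/L)$ for $a\le q$. Hence

$$\sum_aw_a^2-rw_*^2\ge qp^2\Big(\frac1r-\frac1{2n}\Big)-O(1/L)\ge\frac{\delta^2}{2n}-O(1/L).$$

Then (20) contradicts (23) for large $L$. So $\ell-\lambda_q>\delta L/4n$, and Lemma 1 becomes

$$\lambda_{r+1}\le C\left(L^{5/4}\langle h\rangle_\varphi+L^{-1}\right).\tag{24}$$

In particular $\lambda_{r+1}=O(L^{1/4})$. By (19), $w_a=O(L^{-3/4})$ for $a>r$, and so $\sum_{a\le r}w_a=rw_*+O(L^{-3/4})$. Inequality (20) now reads

$$\langle Y\rangle_\varphi\le Y_*-\sum_{a\le r}(w_a-w_*)^2+O(L^{-1/2}).\tag{25}$$

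Inserting this in (23) yields

$$\langle h\rangle_\varphi=O(L^{-3/2}),\qquad w_a=w_*+O(L^{-1/4})\quad(a\le r).$$

A second use of (24) gives $\lambda_{r+1}=O(L^{-1/4})$. Since $\lambda_{r+1}$ is an integer, it vanishes for large $L$. This is the statement $\Lambda_1=\dots=\Lambda_k=L$.

A site with $\nu_i=r$ now contains all of the flavours $a\le r$. By (19),

$$\lambda_a/L=w_a+1-p+O(1/L)=1-p/r+O(L^{-1/4})\qquad(a\le r),$$

which gives the remaining rows of $\Lambda$. Finally, (21), (22) and (25) give $E=U\omega-U^2Y_*/g+O(L^{-3/2})$. With (3) and (4), this is (2). ∎

In summary, the ferromagnet at $N_e=L+1$ belongs to a sequence of $n-1$ ferromagnets at $N_e=kL+n-k$. At a non-integer density $\rho<n-1$, the system fills $\lfloor\rho\rfloor$ flavours completely and shares the remaining electrons among the others. For $\rho>1$ the polarization is extensive, since $\Lambda_k-\Lambda_{k+1}\ge L/2$ for large $L$. Both $k\le n-2$ in Theorem 1 and all of Theorem 2 have $\min\mathcal H>0$, so the simultaneous minimization used in flat-band ferromagnetism is impossible there.

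The polarization in Theorem 2 is selected by an energy of order $U^2/tL$, and does not appear in the energy per site. We have not determined the exact lengths of the unfilled rows or the ground-state degeneracy in that theorem. Nor have we treated the fillings within $o(L)$ of an integer density, apart from those of Theorem 1.
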